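\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\est}{est}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{An Exactly Truthful Mechanism for the Generalized Assignment Problem with Private Weights and Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a truthful-in-expectation $(1-1/e-\epsilon)$-approximation mechanism for the generalized assignment problem (GAP) in which the values, the weights and the capacity of every bin are all private. Fadaei and Bichler obtained this ratio with approximate truthfulness and public weights and capacities. They conjectured that no truthful mechanism has a constant ratio once weights and capacities are private. Our mechanism is exactly truthful in expectation, and it disproves the conjecture. Its expected running time is polynomial in the input size and $1/\epsilon$.

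The mechanism has two parts. One is a rounding algorithm under which a bin gains nothing by asking for more than it can hold. The other is a randomly perturbed configuration program that can be solved exactly using only an approximation scheme for the knapsack problem. When only values are private, or when bidders hold items with private values and weights, we also obtain a ratio above $1-1/e$, within $\epsilon$ of the best published ratio for GAP without incentives.
\end{abstract}

\section{Introduction}

We study the generalized assignment problem (GAP) when its entire input is held by strategic bidders. An instance has $n$ bins and $m$ items. Every bin has a capacity, and it has its own value and weight for every item. A bin values a set of items additively if the set fits, and at zero otherwise. The task is to distribute the items so that the social welfare, the total value of the bins, is as large as possible.

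\citet{FB} designed a mechanism for the case where only values are private. It achieves a $(1-1/e-\epsilon)$-approximation and is $(1-\epsilon)$-truthful in expectation, so a bidder may still gain slightly by lying. The owner of a machine, however, is often the only one who knows how long a job takes on it and how much time is free. Fadaei and Bichler leave this version open and conjecture that it has no truthful mechanism with a constant ratio.

We show that their ratio can be achieved with exact truthfulness in expectation, even when values, weights and capacities are all private.

\subsection{Challenges in Truthful Relaxation and Rounding}

The best algorithms for GAP solve the configuration LP and round its solution. \citet{FGMS} obtain the ratio $1-1/e$ in this way, and \citet{FV} obtain $1-1/e+\rho$ for a very small absolute constant $\rho>0$. The latter remains the best published ratio. \citet{Vis} reviews the known bounds and proves hardness beyond $129/145$ under the unique games conjecture.

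The standard route from relaxation and rounding to truthfulness is a maximal-in-distributional-range (MIDR) allocation rule \citep{DD}. In the framework of \citet{LS}, one solves a linear program exactly and implements a fixed multiple of the optimum by a lottery. Exactly truthful mechanisms with ratio $1/2$ are known for GAP with private values \citep{AHMRV}. Two obstacles arise when one tries to go further.

The first is that the configuration LP contains a knapsack problem, so it is solved only approximately. Approximate optimization generally leads to approximate truthfulness \citep{DRVY,EMR}. For fixed $\epsilon$ and public weights, one could replace each knapsack polytope by the compact approximation of \citet{Bie}. That approximation is built from the weights, so a bidder who reports the weights could manipulate it. \citet{DR} turn a fully polynomial approximation scheme (FPTAS) for a binary packing problem into an exactly truthful mechanism, but GAP has no FPTAS unless $\mathrm{P}=\mathrm{NP}$.

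The second obstacle is that rounding takes items away from bins, which can reward lying. Suppose that a bin keeps each item of its set independently with probability $1/2$. A bin with room for $k$ identical items, for large $k$, then does better by reporting room for almost $2k$. \citet{DFK} handle this effect in subadditive combinatorial auctions at the cost of a factor $O(\log m/\log\log m)$.

\subsection{Results and Techniques}

In the following theorems, $\epsilon\in(0,1)$ is rational and the expected running time is polynomial in the input size and $1/\epsilon$.

\begin{theorem}\label{thm:midr}
GAP has an MIDR allocation rule with approximation ratio $1-1/e-\epsilon$ whose range does not depend on the values, the weights or the capacities.
\end{theorem}

\begin{theorem}\label{thm:main}
Suppose that each bin is held by a bidder whose values, weights and capacity are private. Then GAP has a truthful-in-expectation mechanism with approximation ratio $1-1/e-\epsilon$. In every outcome, payments are nonnegative and truthful bidders have nonnegative utility.
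\end{theorem}

The proofs use only two facts about a bin: its feasible sets are closed under taking subsets, and there is an FPTAS for finding a feasible set of maximum value. Both theorems therefore hold for every \emph{separable assignment problem} with such an FPTAS. In this generality the constant $1-1/e$ is best possible under standard complexity assumptions, even without incentives \citep{FGMS}.

In two other settings, we can use any rounding algorithm for the configuration LP.

\begin{theorem}\label{thm:beyond}
Suppose that (a) bidders hold bins or items and only values are private, or (b) bidders hold items whose values and weights are private. Then GAP has a truthful-in-expectation mechanism with approximation ratio $1-1/e+\rho-\epsilon$, where $\rho>0$ is the constant of \citet{FV}. Its payments have the properties stated in Theorem~\ref{thm:main}.
\end{theorem}

To round, we let the bins arrive at random times and apply, to every item, the random-order contention resolution rule of \citet{LeeS}. The rule is known, but we prove a new incentive property that holds when all items share the same arrival times. A bin that arrives early keeps almost all of its set, so an oversized set leaves it overloaded. We show that this loss always offsets whatever the oversized set gains at later arrival times.

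To optimize exactly, we split every bin into many copies, charge each copy small random tolls on the items, and replace the item constraints by a smooth penalty. A single copy then has almost no effect on the item prices, so its tolls are nearly independent of them. It follows that each copy has few nearly optimal sets. We list these sets and solve the program over the lists. Random perturbation, and its implementation by lotteries over single items, are ideas of \citet{DR}. Our count of nearly optimal sets is a variant of the isolation arguments of \citet{BV} and \citet{RT}. The copies and the stability of the prices are what extend these ideas to the configuration LP.

\subsection{Paper Structure}

Section~\ref{sec:pre} fixes the model. Section~\ref{sec:midr} constructs the allocation rule and proves Theorem~\ref{thm:midr}. Section~\ref{sec:pay} defines the payments, and Section~\ref{sec:truth} proves Theorem~\ref{thm:main}. Section~\ref{sec:items} proves Theorem~\ref{thm:beyond}, and Section~\ref{sec:conc} states what remains open.

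\section{Preliminaries}\label{sec:pre}

Let $I=\{1,\dots,n\}$ be the bins and $J=\{1,\dots,m\}$ the items. Bin $i$ has values $v_{ij}$, weights $w_{ij}$ and a capacity $C_i$, all nonnegative rationals. For $a\in\mathbb{R}^J$ we write $a(S)=\sum_{j\in S}a_j$, and for a number $t$ we write $t^+=\max\{t,0\}$. The feasible sets of bin $i$ form the family $\F_i=\{S\subseteq J: w_i(S)\le C_i\}$. We use the valuation of \citet{FB}:
\[
g_i(S)=\begin{cases} v_i(S)&\text{if } S\in\F_i,\\ 0&\text{otherwise.}\end{cases}
\]
We denote an instance by $(v,\F)$. An allocation is a tuple $(S_1,\dots,S_n)$ of disjoint sets. It is feasible if $S_i\in\F_i$ for all $i$, and its welfare is $\sum_i g_i(S_i)$. The maximum welfare is $OPT$.

Until Section~\ref{sec:items}, bidder $i$ holds bin $i$ and may report any values, weights and capacity. The utility of a bidder is the true valuation of the set received, minus the payment.

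\begin{definition}[Truthful in expectation]
A mechanism is truthful in expectation if, for all reports of the other bidders, each bidder maximizes expected utility by reporting truthfully.
\end{definition}

\begin{definition}[MIDR]
An allocation rule maps reports to a distribution over allocations. Its range is the set of all distributions that it outputs for some reports. The rule is MIDR if its output on every instance maximizes the expected welfare of that instance over the range.
\end{definition}

Our rule begins by drawing random tolls that do not depend on the reports. It is MIDR for every outcome of this draw, and hence also on average.

A \emph{fractional solution} is a feasible solution $q$ of the configuration LP. It consists of a probability distribution $(q_{iS})_{S\in\F_i}$ for each bin, such that the marginals $z_{ij}=\sum_{S\ni j}q_{iS}$ satisfy $\sum_i z_{ij}\le1$ for every item $j$. Its value is $\sum_{i,S}q_{iS}v_i(S)=v\cdot z$. It is stored as a list of its nonzero entries.

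\section{MIDR Allocation Rule for GAP}\label{sec:midr}

Algorithm~\ref{alg:main} gives the outline. We begin with its last step, and define the objects of the first two steps in Section~\ref{sec:program}.

\begin{algorithm}[ht]
\KwData{A reported instance $(v,\F)$.}
\KwResult{An allocation that is feasible for the reports.}
1. Draw the tolls $\sigma$.

2. Compute a maximizer $x^*$ of $\Phi$ and the fractional solution $q$ that it defines.

3. Round $q$ by Algorithm~\ref{alg:round}.
\caption{The allocation rule.}\label{alg:main}
\end{algorithm}

\subsection{Random-Order Rounding}

Put $\alpha=1-1/e$. All random choices in Algorithm~\ref{alg:round} are independent, and an exponential variable of rate $0$ equals $\infty$.

\begin{algorithm}[ht]
\KwData{A fractional solution $q$ with marginals $z$.}
\KwResult{An allocation.}
1. For each bin $i$, draw a set $T_i$ from $q_i$ and an arrival time $t_i$ uniform in $[0,1]$.

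2. For each pair $(i,j)$, draw an exponential variable $E_{ij}$ of rate $z_{ij}$. For each item $j$, draw an exponential variable $D_j$ of rate $1-\sum_i z_{ij}$.

3. At time $t_i$, bin $i$ \emph{claims} every $j\in T_i$ with $t_i<E_{ij}$.

4. Give item $j$ to the first bin that claims it, provided that this happens before $D_j$.
\caption{Random-order rounding.}\label{alg:round}
\end{algorithm}

The continuous variables are only compared with one another. Revealing their random bits until the comparisons are decided implements the algorithm exactly in expected polynomial time.

Fix a bin $i$ and condition on $T_i=S$. For $t\in[0,1]$, let $A_t$ be the set of items $j\in S$ such that $t<\min\{E_{ij},D_j\}$ and no other bin has claimed $j$ by time $t$. These sets decrease with $t$, and $A_0=S$ almost surely. They are independent of $t_i$, and bin $i$ receives $A_{t_i}$.

\begin{lemma}\label{lem:marg}
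Given $T_i=S$, bin $i$ receives each item of $S$ with probability exactly $\alpha$.
\end{lemma}
\begin{proof}
A bin $l\ne i$ claims $j$ by time $t$ with probability $\int_0^t z_{lj}e^{-uz_{lj}}\,du=1-e^{-tz_{lj}}$. Hence, for $j\in S$,
\[
\Pr[j\in A_t]=e^{-tz_{ij}}\,e^{-t(1-\sum_l z_{lj})}\prod_{l\ne i}e^{-tz_{lj}}=e^{-t}.
\]
Integrating over $t_i$ gives $1-1/e$.
\end{proof}

The next lemma says that drawing an oversized set is never better than drawing its best feasible subset. In it, $v_i$ and $\F_i$ are the true data of the bin, and $q$ may come from arbitrary reports.

\begin{lemma}\label{lem:over}
For every set $S$ in the support of $q_i$,
\[
\E[g_i(A_{t_i})\mid T_i=S]\ \le\ \alpha\max\{v_i(T):T\subseteq S,\ T\in\F_i\},
\]
with equality if $S\in\F_i$.
\end{lemma}
\begin{proof}
If $S\in\F_i$, then every subset of $S$ fits, and equality follows from Lemma~\ref{lem:marg}. For the inequality we may assume that $v_i(S)>0$, and we scale so that $v_i(S)=1$. Let $\theta\in[0,1]$ be the maximum on the right, and put $X_t=v_i(A_t)$. Lemma~\ref{lem:marg} gives $\int_0^1\E[X_t]\,dt=\alpha$. A subset of $S$ with value above $\theta$ does not fit. It therefore suffices to prove that
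\[
B:=\int_0^1\E\big[X_t\one\{X_t\le\theta\}\big]\,dt\ \le\ \alpha\theta.
\]

First, suppose that $\alpha(2-\theta)\ge1$. Then $\theta<1$ and $1-\alpha\le\alpha(1-\theta)$. Every $X\in[0,1]$ satisfies $X\one\{X\le\theta\}\le\theta(1-X)/(1-\theta)$. Thus
\[
B\le\frac{\theta(1-\alpha)}{1-\theta}\le\alpha\theta.
\]

Second, suppose that $\alpha(2-\theta)<1$. We bound how fast $A_t$ can shrink. Let $0\le t<u\le1$, and condition on the history up to time $t$. The history records which of the variables $E_{ij}$ and $D_j$ are at most $t$, which other bins have arrived, and what those bins have claimed. It determines $A_t$.

Consider $j\in A_t$. The conditional probability that $E_{ij}$ or $D_j$ lies in $(t,u]$ is at most $(u-t)(1-\sum_{l\ne i}z_{lj})$. A bin $l\ne i$ that has not yet arrived does so by time $u$, with $j\in T_l$, with probability $z_{lj}(u-t)/(1-t)$. By the union bound, $j\notin A_u$ has conditional probability at most $(u-t)/(1-t)$. Therefore
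\begin{equation}\label{eq:decay}
\E[X_t-X_u\mid\text{history up to }t]\ \le\ \frac{u-t}{1-t}\,X_t.
\end{equation}

Define $f(t)=\E[(X_t-\theta)^+]$ and $h(t)=\E[X_t\one\{X_t>\theta\}]$. Both functions are nonincreasing. Since $X_t\le1$, we have $f\le(1-\theta)h$. Moreover,
\[
(X_t-\theta)^+-(X_u-\theta)^+\le(X_t-X_u)\one\{X_t>\theta\},
\]
so \eqref{eq:decay} gives $(1-t)(f(t)-f(u))\le(u-t)h(t)$. Consequently,
\begin{align*}
(1-t)f(t)-(1-u)f(u)&=(1-t)\big(f(t)-f(u)\big)+(u-t)f(u)\\
&\le(2-\theta)(u-t)h(t).
\end{align*}
Sum this inequality over a partition of $[0,1]$ and let the mesh tend to zero. The left side telescopes to $f(0)=1-\theta$, so $\int_0^1h(t)\,dt\ge(1-\theta)/(2-\theta)$. It follows that
\[
B=\alpha-\int_0^1h(t)\,dt\le\alpha-\frac{1-\theta}{2-\theta}\le\alpha-\alpha(1-\theta)=\alpha\theta.\qedhere
\]
\end{proof}

\subsection{The Convex Program and Its Approximation Ratio}\label{sec:program}

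Let $d\ge1$ be an absolute integer constant, specified in the proof of Lemma~\ref{lem:exact}. Put
\[
\kappa=\frac{\epsilon}{2},\qquad
L=\Big\lceil\frac{4m(m+n)}{\kappa}\Big\rceil,\qquad
G=3m(m+1)^d,\qquad
\delta=\frac{1}{5GL},\qquad
N=\frac{mL}{\delta}.
\]
These numbers depend only on $n$, $m$ and $\epsilon$.

Make $N$ copies of each bin, and let $i(c)$ denote the bin of copy $c$. For each copy $c$ and item $j$, draw a toll $\sigma_{cj}$ independently and uniformly from the $G$ numbers $0,5\delta,\dots,5\delta(G-1)$. Every toll is less than $1/L$.

Let $\mathcal X$ be the set of all $x$ that give each copy $c$ a probability distribution $(x_{cS})_{S\in\F_{i(c)}}$. Let $\bar x_c\in[0,1]^J$ be the vector of marginals of this distribution. Define
\begin{gather*}
s(x)=\frac1N\sum_c\bar x_c,\qquad
H(s)=\frac L2\sum_j\big((s_j-1)^+\big)^2,\\
b(x)=\frac{3m}{L}-\frac1N\sum_c\sigma_c\cdot\bar x_c-H(s(x)).
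\end{gather*}
Thus $s(x)$ is the vector of item loads, and $H$ penalizes loads above one. We will add the probability $b(x)$ to every feasible singleton. Accordingly, we maximize over $\mathcal X$ the concave function
\[
\Phi(x)=\frac1N\sum_c v_{i(c)}\cdot\bar x_c+V\,b(x),
\qquad\text{where}\qquad
V=\sum_{(i,j):\,\{j\}\in\F_i}v_{ij}.
\]
Let $x^*$ be a maximizer. If $V=0$, then $\Phi$ is identically zero, and we take $x^*$ to give every copy the empty set. For nonempty $S\in\F_i$, define
\begin{equation}\label{eq:q}
q_{iS}=\frac1{1+\kappa}\Big(\frac1N\sum_{c:\,i(c)=i}x^*_{cS}+b(x^*)\one\{|S|=1\}\Big),
\end{equation}
and put the remaining probability on $\emptyset$. Finally, let $W(v,\F)=\Phi(x^*)/(1+\kappa)$.

To find $x^*$ when $V>0$, we may \emph{normalize} the instance. We set $v_{ij}=0$ whenever $\{j\}\notin\F_i$, and we scale the values so that $V=1$. This preserves the maximizers and makes every value at most $1$. Define the \emph{prices} $p(x)=\nabla H(s(x))$, so that $p_j(x)=L(s_j(x)-1)^+$. The gradient of $\Phi$ with respect to $\bar x_c$ is then $(v_{i(c)}-\sigma_c-p(x))/N$.

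We call $(v_{i(c)}-\sigma_c-p)(S)$ the \emph{profit} of $S$ for copy $c$ at prices $p$. By first-order optimality, every set in the support of $x^*_c$ has maximum profit in $\F_{i(c)}$ at prices $p(x^*)$.

\begin{lemma}\label{lem:feas}
We have $0\le b(x^*)\le3m/L$, and $q$ is a fractional solution of value $W(v,\F)\ge OPT/(1+\kappa)$.
\end{lemma}
\begin{proof}
We first show that $s_j(x^*)\le1+1/L$ for every $j$. This is clear if $V=0$. Otherwise, normalize and suppose that it fails. Then $p_j(x^*)>1$, so item $j$ has negative profit for every copy and belongs to no set of maximum profit. Hence $s_j(x^*)=0$, a contradiction.

The toll term in $b(x^*)$ is therefore at most $2m/L$, and the penalty is at most $m/(2L)$. This proves the bounds on $b(x^*)$.

Before the division by $1+\kappa$ in \eqref{eq:q}, the nonempty sets of a bin have total mass at most $1+3m^2/L$, and an item has load at most $1+1/L+3mn/L$. Both numbers are at most $1+\kappa$. Thus $q$ is a fractional solution, and its value is $\Phi(x^*)/(1+\kappa)$.

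Finally, give every copy of bin $i$ the set of bin $i$ in an optimal feasible allocation. This point has no penalty and a toll term of at most $m/L$. Its objective is at least $OPT$.
\end{proof}

The following lemma compares two instances that share the same tolls.

\begin{lemma}\label{lem:compare}
Let $q'$ be the fractional solution obtained from an instance $(v',\F')$, and let $(v,\F)$ be another instance. Suppose that maps $r_i:\F'_i\to\F_i$ satisfy $r_i(S)\subseteq S$ for all $S$. Then
\[
\sum_i\sum_{S\in\F'_i}q'_{iS}\,v_i(r_i(S))\ \le\ W(v,\F).
\]
\end{lemma}
\begin{proof}
Let $x'$ be the maximizer that defines $q'$. In every copy $c$, replace each set $S$ by $r_{i(c)}(S)$. This yields a feasible point $x$ of the program for $(v,\F)$. No marginal increases, so $b(x)\ge b(x')\ge0$. Also, $r_i(\{j\})$ is empty unless $\{j\}\in\F_i$. Hence $1+\kappa$ times the left side equals
\[
\frac1N\sum_c v_{i(c)}\cdot\bar x_c+b(x')\sum_{(i,j):\,\{j\}\in\F'_i}v_i(r_i(\{j\}))
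\ \le\ \frac1N\sum_c v_{i(c)}\cdot\bar x_c+V\,b(x)=\Phi(x),
\]
where $V$ and $\Phi$ refer to $(v,\F)$. The claim follows from the definition of $W$.
\end{proof}

\subsection{Solving the Convex Program Exactly}

Throughout this subsection the instance is normalized. We first approximate the optimal prices, then list the sets that could have maximum profit, and finally optimize over the lists.

We access the bins through the knapsack FPTAS \citep{IK}, in the following form. For a bin $i$, a vector $a\in\mathbb{Q}^J$ and a set $T\subseteq[k]=\{1,\dots,k\}$, let
\[
\opt(k,T)=\max\{a(S):S\in\F_i,\ S\cap[k]=T\}.
\]

\begin{lemma}\label{lem:oracle}
Suppose that $a_j\le1$ for all $j$, and let $\eta\in(0,1)$. In time polynomial in the input size and $1/\eta$, we can either determine that $T\notin\F_i$, or find $S\in\F_i$ with $S\cap[k]=T$ and $a(S)\ge\opt(k,T)-\eta$.
\end{lemma}
\begin{proof}
Give value $m+1$ to the items of $T$, value $0$ to those of $[k]\setminus T$, and value $a_j^+$ to each item $j>k$. The total is at most $m(m+1)$, so the FPTAS finds a feasible set within additive error $\eta$ of the optimum. A set that misses an item of $T$ has value at most $(m+1)|T|-1$. The returned set therefore contains $T$ if and only if $T\in\F_i$. In that case, deleting its items of value zero gives the required set.
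\end{proof}

For each copy $c$, let $p^c$ be the price vector of a maximizer of $\Phi$ subject to the condition that $c$ receives the empty set. This restricted problem does not involve $\sigma_c$, so we may take $p^c$ to be a function of the other tolls. Write $p^*=p(x^*)$.

\begin{lemma}\label{lem:prices}
For every $x\in\mathcal X$ and every copy $c$,
\[
\|p(x)-p^*\|_1^2\le2mL\,\big(\Phi(x^*)-\Phi(x)\big)
\qquad\text{and}\qquad
\|p^c-p^*\|_1\le\delta.
\]
\end{lemma}
\begin{proof}
The function $H$ is convex and has an $L$-Lipschitz gradient. Hence, for all $s,s'$,
\begin{equation}\label{eq:smooth}
\frac{\|\nabla H(s')-\nabla H(s)\|_2^2}{2L}
\le H(s')-H(s)-\nabla H(s)\cdot(s'-s)
\le\frac L2\|s'-s\|_2^2.
\end{equation}
Now $\Phi$ is an affine function minus $H(s(x))$, and $\nabla\Phi(x^*)\cdot(x-x^*)\le0$. The left inequality therefore gives $\Phi(x^*)-\Phi(x)\ge\|p(x)-p^*\|_2^2/(2L)$. Since $\|\cdot\|_1^2\le m\|\cdot\|_2^2$, the first claim follows.

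Let $x'$ be the maximizer that defines $p^c$. Each copy $k\ne c$ maximizes its profit at prices $p^*$ in $x^*$, and at prices $p^c$ in $x'$. Adding the two optimality conditions gives $(p^*-p^c)\cdot(\bar x^*_k-\bar x'_k)\le0$. Now add the left inequality of \eqref{eq:smooth} to the same inequality with $s$ and $s'$ exchanged. We obtain
\[
\frac{\|p^*-p^c\|_1^2}{mL}
\le(p^*-p^c)\cdot\big(s(x^*)-s(x')\big)
\le\frac{(p^*-p^c)\cdot\bar x^*_c}{N}
\le\frac{\|p^*-p^c\|_1}{N}.
\]
Thus $\|p^*-p^c\|_1\le mL/N=\delta$.
\end{proof}

\begin{lemma}\label{lem:fw}
A vector $\tilde p\ge0$ with $\|\tilde p-p^*\|_1\le\delta$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
We use the conditional gradient method with an approximate linear oracle \citep{Jag}. Put $\xi=\delta^2/(2mL)$ and $K=Lmn^2$. Start at the point $x^0$ that gives every copy the empty set.

In step $t\ge0$, use Lemma~\ref{lem:oracle} with $k=0$ to find, for each copy, a set whose profit at $p(x^t)$ is within $\xi/(2n)$ of the maximum. These sets form a point $y^t\in\mathcal X$ that maximizes $\nabla\Phi(x^t)\cdot y$ up to additive error $\xi/2$. Set $x^{t+1}=(1-\tau_t)x^t+\tau_ty^t$, where $\tau_t=2/(t+2)$.

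All loads lie in $[0,n]$. By concavity and the right inequality of \eqref{eq:smooth}, the numbers $\Delta_t=\Phi(x^*)-\Phi(x^t)-\xi/2$ satisfy
\[
\Delta_{t+1}\le(1-\tau_t)\Delta_t+\tau_t^2K/2.
\]
Induction gives $\Delta_t\le2K/(t+2)$ for $t\ge1$. After $t=\lceil4K/\xi\rceil$ steps, the objective is within $\xi$ of its maximum. By Lemma~\ref{lem:prices}, we may take $\tilde p=p(x^t)$. The entries of $x^t$ have the common denominator $t(t+1)$, so all numbers have polynomial length.
\end{proof}

Let $\mathcal N_c$ be the family of sets in $\F_{i(c)}$ whose profit for $c$ at prices $p^c$ is within $5\delta$ of the maximum. This family is used only in the analysis.

\begin{lemma}\label{lem:list}
In time $|\mathcal N_c|$ times a polynomial, we can compute a list $\mathcal L_c\subseteq\mathcal N_c$ that contains every set of maximum profit for $c$ at prices $p^*$.
\end{lemma}
\begin{proof}
Put $a=v_{i(c)}-\sigma_c-\tilde p$. Lemma~\ref{lem:oracle} provides estimates $\est(k,T)$ between $\opt(k,T)-\delta$ and $\opt(k,T)$. We set $\est(k,T)=-\infty$ if $T$ is infeasible.

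Explore the binary tree with root $(0,\emptyset)$ in which, for $k<m$, the node $(k,T)$ has children $(k+1,T)$ and $(k+1,T\cup\{k+1\})$. Keep a node if $\est(k,T)\ge\est(0,\emptyset)-2\delta$, and expand only kept nodes. Let $\mathcal L_c$ consist of the sets at the kept leaves.

Changing the prices from $p$ to $p'$ changes the difference between the profits of two sets by at most $\|p-p'\|_1$. A set $S$ of maximum profit at $p^*$ therefore has $a(S)\ge\opt(0,\emptyset)-\delta$. Every node on the path to $S$ has an estimate of at least $\opt(0,\emptyset)-2\delta$ and is kept. Hence $S\in\mathcal L_c$.

Conversely, every kept node lies on the path to a feasible set $S$ with $a(S)\ge\opt(0,\emptyset)-3\delta$. Since $\|\tilde p-p^c\|_1\le2\delta$, this set belongs to $\mathcal N_c$. Thus $\mathcal L_c\subseteq\mathcal N_c$, and at most $(m+1)|\mathcal N_c|$ nodes are kept.
\end{proof}

\begin{lemma}\label{lem:few}
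For every copy $c$, we have $\E[|\mathcal N_c|^d]\le e$.
\end{lemma}
\begin{proof}
Condition on the tolls of all other copies, which fixes $p^c$. Put $a=v_{i(c)}-\sigma_c-p^c$. Call $R\subseteq J$ \emph{shattered} if every subset of $R$ equals $S\cap R$ for some $S\in\mathcal N_c$. A shattered set belongs to $\F_{i(c)}$.

Fix $R\in\F_{i(c)}$, and condition also on $\sigma_{cj}$ for all $j\notin R$. For $T\subseteq R$, the number
\[
M_T=\max\{a(S\setminus R):S\in\F_{i(c)},\ S\cap R=T\}
\]
is now fixed. Suppose that $R$ is shattered. Then, for each $j\in R$, both $M_\emptyset$ and $M_{\{j\}}+a_j$ are at most the maximum profit and within $5\delta$ of it. Hence $|M_{\{j\}}+a_j-M_\emptyset|\le5\delta$. This confines $\sigma_{cj}$ to a fixed interval that contains at most three of its $G$ possible values. By independence, $R$ is shattered with probability at most $(3/G)^{|R|}$.

The Sauer--Shelah lemma \citep{Sau,She} states that a family of subsets of $J$ whose largest shattered set has size $r$ has at most $\sum_{k\le r}\binom mk\le(m+1)^r$ members. Therefore
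\[
\E[|\mathcal N_c|^d]
\le\sum_{r=0}^m(m+1)^{dr}\binom mr\Big(\frac3G\Big)^r
\le\sum_{r\ge0}\frac1{r!}=e.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:exact}
An exact maximizer of $\Phi$ can be computed for every outcome of the tolls. For every instance, the expected running time is polynomial in the input size and $1/\epsilon$.
\end{lemma}
\begin{proof}
Compute $\tilde p$ and the lists, and maximize $\Phi$ with each $x_c$ supported on $\mathcal L_c$. By Lemma~\ref{lem:list}, the point $x^*$ is feasible for this restricted problem. Every optimum of the restricted problem is therefore a maximizer over $\mathcal X$.

Introduce variables $o_j\ge\max\{0,s_j-1\}$ and write the penalty as $(L/2)\sum_jo_j^2$. The restricted problem becomes a convex quadratic program with rational data, which can be solved exactly in polynomial time \citep{KTK}. It has $Z+m$ variables, where $Z=\sum_c|\mathcal L_c|\ge nN$. The time needed is thus at most $Z^d$ times a polynomial in $m$ and the length of the coefficients, for an absolute constant $d$ that does not depend on $G$. This is the constant $d$ of Section~\ref{sec:program}. By convexity and Lemma~\ref{lem:few},
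\[
\E[Z^d]\le(nN)^{d-1}\sum_c\E[|\mathcal N_c|^d]\le e\,(nN)^d.
\]
The same lemma bounds the expected time needed to build the lists.
\end{proof}

We also let $d$ cover one final step. By Carath\'eodory's theorem, we rewrite each $x^*_c$ with the same marginals and at most $m+1$ sets. Later steps use the maximizer only through $q$, and take time polynomial in its length with an absolute exponent, so enlarging $d$ covers them as well.

\begin{proof}[Proof of Theorem~\ref{thm:midr}]
Fix the tolls. By Lemmas~\ref{lem:marg} and~\ref{lem:feas}, the output of Algorithm~\ref{alg:main} on $(v,\F)$ has expected welfare
\[
\alpha W(v,\F)\ge\frac{\alpha}{1+\kappa}\,OPT\ge(1-1/e-\epsilon)\,OPT.
\]
Consider its output on any other reports $(v',\F')$. For $S\in\F'_i$, let $r_i(S)$ be a subset of $S$ that lies in $\F_i$ and maximizes $v_i$. By Lemmas~\ref{lem:over} and~\ref{lem:compare}, the expected welfare of this output, measured by $(v,\F)$, is at most
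\[
\alpha\sum_{i,S}q'_{iS}\,v_i(r_i(S))\le\alpha W(v,\F).
\]
The rule is therefore MIDR. Lemma~\ref{lem:exact} bounds its running time.
\end{proof}

\section{Computing Payments}\label{sec:pay}

We use Vickrey--Clarke--Groves payments, scaled by the realized value as in \citet{LS} and \citet{FB}. All quantities in this section refer to the reported instance $(v,\F)$.

A bidder $a$ holds a set of pairs $(i,j)$: those of one bin or, in Section~\ref{sec:items}, those of one item. Let $u_a$ be the sum of $v_{ij}z_{ij}$ over these pairs, so that $\sum_au_a=W(v,\F)$.

Obtain $\F^{-a}$ by removing from each $\F_i$ all sets that use a pair of $a$. Let $W^{-a}=W(v,\F^{-a})$, computed with the same parameters and tolls. This number does not depend on the report of $a$. Define
\[
\pi_a=W^{-a}-\sum_{a'\ne a}u_{a'}.
\]

\begin{lemma}\label{lem:pay}
We have $0\le\pi_a\le u_a$.
\end{lemma}
\begin{proof}
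Apply Lemma~\ref{lem:compare} to the maps from $\F$ to $\F^{-a}$ that delete the pairs of $a$. This gives $\sum_{a'\ne a}u_{a'}\le W^{-a}$. Applying it to the inclusions of $\F^{-a}$ in $\F$ gives $W^{-a}\le W(v,\F)$.
\end{proof}

Let $R_a$ be the reported value of what bidder $a$ receives. The bidder pays $\pi_aR_a/u_a$ if $u_a>0$, and nothing otherwise. By Lemma~\ref{lem:pay}, the payment always lies in $[0,R_a]$. If the rounding assigns each pair $(i,j)$ with probability exactly $\lambda z_{ij}$, then the expected payment is $\lambda\pi_a$. For Algorithm~\ref{alg:round} we have $\lambda=\alpha$. The payments require one further application of Lemma~\ref{lem:exact} per bidder.

\section{Truthfulness}\label{sec:truth}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Algorithm~\ref{alg:main} with the payments of Section~\ref{sec:pay}. It remains to prove truthfulness.

Fix the tolls, a bidder $i$ and the reports of the other bidders. Let $(v,\F)$ be the instance in which $i$ reports truthfully. The expected utility of this report is
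\[
\alpha u_i-\alpha\pi_i=\alpha\big(W(v,\F)-W^{-i}\big).
\]

Now let $i$ report arbitrary values, weights and capacity, and let $q'$ be the resulting fractional solution. Let $r_i(S)$ be a truly feasible subset of $S$ of maximum true value, and let $r_l$ be the identity for $l\ne i$. By Lemma~\ref{lem:over}, the expected true valuation of bidder $i$ is at most $\alpha\sum_Sq'_{iS}v_i(r_i(S))$. The expected payment is
\[
\alpha\Big(W^{-i}-\sum_{l\ne i}\sum_Sq'_{lS}\,v_l(S)\Big).
\]
By Lemma~\ref{lem:compare}, the expected utility is therefore at most
\[
\alpha\Big(\sum_l\sum_Sq'_{lS}\,v_l(r_l(S))-W^{-i}\Big)
\le\alpha\big(W(v,\F)-W^{-i}\big).\qedhere
\]
\end{proof}

\section{When Weights Are Public or Items Are Held by Bidders}\label{sec:items}

In setting (b) of Theorem~\ref{thm:beyond}, capacities are public, and the holder of item $j$ reports $v_{ij}$ and $w_{ij}$ for all $i$. An assignment to bin $i$ reserves the reported amount of space for the item. The holder obtains the true value $v_{ij}$ if this space is at least the true weight, and zero otherwise.

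Neither setting of the theorem needs Lemma~\ref{lem:over}, so we are free to change the rounding algorithm.

\begin{definition}[$\gamma$-rounding]
For a constant $\gamma\in(0,1]$, a $\gamma$-rounding is a randomized polynomial-time algorithm with the following guarantee. Given nonnegative values $\hat v$ and a fractional solution with marginals $z$, it returns a feasible allocation of expected $\hat v$-value at least $\gamma\,\hat v\cdot z$.
\end{definition}

\citet{FV} prove that GAP has a $(1-1/e+\rho)$-rounding for an absolute constant $\rho>0$.

We also use the decomposition theorem of \citet{CV} in its packing form \citep{LS}. Let $y\ge0$ be a rational vector indexed by $I\times J$. Suppose that an oracle returns, for every rational $\hat v\ge0$, a feasible allocation of $\hat v$-value at least $\hat v\cdot y$. Then a distribution over feasible allocations with marginals exactly $y$ can be computed in polynomial time, using polynomially many oracle calls.

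\begin{lemma}\label{lem:decomp}
Suppose that GAP has a $\gamma$-rounding, and fix a rational $\beta$ with $(1-\kappa)\gamma\le\beta\le(1-\kappa/2)\gamma$. Given a fractional solution with marginals $z$, we can compute in expected polynomial time a distribution over feasible allocations with marginals exactly $\beta z$.
\end{lemma}
\begin{proof}
We construct the oracle for $y=\beta z$. Given $\hat v$, set it to zero outside the support of $z$, and put $U=\hat v\cdot z$. If $U=0$, return the empty allocation. If some $\hat v_{ij}\ge\beta U$, assign only item $j$ to bin $i$. This is feasible because $z_{ij}>0$.

Otherwise, every allocation has value at most $mU$. The $\gamma$-rounding has expected value at least $\gamma U$, so it reaches $\beta U$ with probability at least $(\gamma-\beta)/m\ge\kappa\gamma/(2m)$. Repeat it until it does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
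In Step 3 of Algorithm~\ref{alg:main}, sample from the distribution of Lemma~\ref{lem:decomp} with $\gamma=1-1/e+\rho$. Use the payments of Section~\ref{sec:pay}, now with $\lambda=\beta$. The expected welfare is
\[
\beta W(v,\F)\ge\frac{1-\kappa}{1+\kappa}\,\gamma\,OPT\ge(1-\epsilon)\,\gamma\,OPT.
\]

Fix the tolls, a bidder $a$ and the other reports. Let $(v,\F)$ be the instance in which $a$ is truthful. This report has expected utility $\beta(W(v,\F)-W^{-a})$.

Consider any other report, and let $q'$ be the resulting fractional solution. In setting (a), let every $r_i$ be the identity. In setting (b), let $j$ be the item of $a$. Put $r_i(S)=S\setminus\{j\}$ if $a$ understates $w_{ij}$, and $r_i(S)=S$ otherwise. In both settings, $r_i$ maps sets that are feasible for the reports into $\F_i$. The expected utility of the report equals
\[
\beta\Big(\sum_{i,S}q'_{iS}\,v_i(r_i(S))-W^{-a}\Big).
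\]
By Lemma~\ref{lem:compare}, this is at most the expected utility of the truthful report.
\end{proof}

The same proof turns any $\gamma$-rounding into a truthful-in-expectation mechanism with ratio $(1-\epsilon)\gamma$ in these two settings.

\section{Conclusion}\label{sec:conc}

We have shown that GAP admits an exactly truthful-in-expectation mechanism with ratio $1-1/e-\epsilon$ when bins have private values, weights and capacities. This strengthens the main theorem of \citet{FB} and disproves their conjecture in their valuation model. When only values are private, or when bidders hold items, exact truthfulness costs only a factor $1-\epsilon$ relative to any rounding of the configuration LP.

Three questions remain. First, we do not know whether the ratio in Theorem~\ref{thm:main} can be raised above $1-1/e$ by a constant. Such an improvement would have to use the structure of knapsack constraints. Second, Lemma~\ref{lem:over} relies on an overloaded bin having value zero, as it does in the model of Fadaei and Bichler. It does not cover a bidder who may discard items after the allocation and keep a feasible subset. Third, our mechanisms are randomized and their running time is polynomial in expectation. We do not know whether Theorem~\ref{thm:main} holds with a worst-case time bound, or with truthfulness for every outcome of the coin flips.

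\end{document}
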